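\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand\epsilon\varepsilon
\newcommand\Nat{\mathbb N}
\newcommand\Mon{\mathbb M}
\newcommand\Reg{\mathsf{Reg}}
\newcommand\pset[1]{\mathcal P(#1)}
\newcommand\conv[1]{\overline{#1}}
\newcommand\sem[2][\sigma]{[\![#2]\!]_{#1}}
\newcommand\tuple[1]{\langle #1\rangle}
\newcommand\down{{\downarrow}}
\newcommand\expands{\rightsquigarrow}

\title{A purely equational axiomatisation of reversible Kleene lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the identities of languages under the regular operations, intersection and mirror image. We prove that they all follow, by equational reasoning alone, from the regular identities and fifteen further equations. Without the unit and the mirror image, the only further equations needed are those of distributive lattices. This extends Krob's theorem to Kleene lattices. We determine which of Conway's group identities are required, and deduce that there is no finite equational basis. These results hold over every alphabet with at least two letters. Over one letter the equational theory is $\Pi^0_1$-complete, so it has no effective axiomatisation.
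\end{abstract}

\section{Introduction}

The languages over an alphabet form an algebra under union~($+$), intersection~($\cap$), concatenation~($\cdot$), non-zero iteration~($e^+$) and mirror image~($\conv e$), with constants $0=\emptyset$ and $1=\{\epsilon\}$. The Kleene star is $e^\star:=1+e^+$. Following Brunet, we call such an algebra a \emph{reversible Kleene lattice}. An equation is \emph{valid} when it holds whatever languages are substituted for its variables. Validity is \textsc{ExpSpace}-complete~\cite{Br17}.

Completeness theorems for such algebras come in two kinds. Those of the first kind allow induction rules for the iteration. Those of the second kind use equations only, and so describe the variety that the algebras generate. The known results are the following.
\begin{description}
\item[Kleene algebra.] The regular identities have no finite equational basis~\cite{Redko,Conway}. Finite systems with induction rules are complete~\cite{Krob,Kozen}. Proving a conjecture of Conway, Krob~\cite{Krob} also obtained an equational basis, with one identity for each finite simple group.
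\item[Kleene algebra with converse.] Finitely many equations suffice on top of the regular identities, for languages~\cite{BES} and for relations~\cite{EB}. One says that these theories are \emph{finitely based over Kleene algebra}. Both kinds of completeness therefore carry over.
\item[Kleene lattices.] Andr\'eka, Mikul\'as and N\'emeti~\cite{AMN} compared the identities of languages and of relations in the presence of intersection. Doumane and Pous~\cite{DP} axiomatised the fragment without unit and mirror image, and Brunet~\cite{Br19} extended their theorem to the whole signature. Both systems are of the first kind, with induction rules that apply to arbitrary expressions.
\end{description}

We prove that reversible Kleene lattices are finitely based over Kleene algebra (Theorem~\ref{thm:main}). Every axiomatisation of the regular identities thus extends to intersection and mirror image by the same fifteen equations. Starting from Kozen's axioms one recovers Brunet's theorem. Starting from Krob's one obtains what is, to our knowledge, the first explicit equational basis for Kleene lattices of languages. We also show that exactly the same sets of group identities suffice with intersection as without it (Theorem~\ref{thm:groups}).

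Such a transfer is not automatic. Over a one-letter alphabet the regular identities are those of commutative Kleene algebra, which are decidable and have a complete axiomatisation~\cite{Conway}. We show that a single intersection makes the one-letter theory $\Pi^0_1$-complete (Theorem~\ref{thm:unary}).

Our proof uses neither of the completeness theorems of~\cite{DP,Br19}. We split an expression into pieces that a suitable finite algebra cannot subdivide any further. On such pieces the choice between the two sides of an intersection can be made by a finite automaton, and is then justified by a regular identity. Applying the regular identities one layer at a time is an idea of Laurence and Struth~\cite{LS}, and finite algebras of this sort go back to Lodaya and Weil~\cite{LW}. We keep to the signature of~\cite{Br19}, and do not treat the constant $\top$ discussed at the end of that paper.

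Section~\ref{sec:prelim} gives the axioms and states the main theorem. Section~\ref{sec:monomials} turns the validity of a unit-free inequation into a combinatorial condition, and Section~\ref{sec:core} derives the inequation from that condition. Section~\ref{sec:tests} deals with the elements below $1$, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:groups} is about group identities, and Section~\ref{sec:unary} about the one-letter alphabet.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terms: syntax and semantics}

Let $X$ be a countably infinite set of variables. We use three kinds of terms.
\begin{description}
\item[Expressions:] $e,f::=x\mid 0\mid 1\mid e+f\mid e\cdot f\mid e\cap f\mid e^+\mid\conv e$.
\item[Regular expressions:] expressions without intersection or mirror image.
\item[Simple expressions:] expressions without $1$ or mirror image.
\end{description}
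An \emph{interpretation} over an alphabet $\Sigma$ is a map $\sigma:X\to\pset{\Sigma^\star}$. It gives each expression $e$ a value $\sem e\subseteq\Sigma^\star$. It is \emph{proper} if no $\sigma(x)$ contains $\epsilon$. We write $e\simeq f$ if $\sem e=\sem f$ for all $\Sigma$ and $\sigma$.

Let $\Reg$ be the set of \emph{regular identities}, that is, of valid equations between regular expressions. Recall that $r=s$ belongs to $\Reg$ exactly when $r$ and $s$ denote the same language, their variables being read as letters. Let $\Reg^-$ consist of the regular identities in which $1$ does not occur.

\subsection{Axioms}

\begin{table}[ht]
\centering
\begin{minipage}[t]{.51\textwidth}
\begin{align}
x\cap y&=y\cap x\tag{L1}\\
x\cap x&=x\tag{L2}\\
x\cap(y\cap z)&=(x\cap y)\cap z\tag{L3}\\
(x+y)\cap z&=(x\cap z)+(y\cap z)\tag{L4}\\
(x\cap y)+x&=x\tag{L5}
\end{align}
\end{minipage}\hfill
\begin{minipage}[t]{.42\textwidth}
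\begin{align}
\conv{\conv x}&=x\tag{M1}\\
\conv{x+y}&=\conv x+\conv y\tag{M2}\\
\conv{x\cdot y}&=\conv y\cdot\conv x\tag{M3}\\
\conv{x\cap y}&=\conv x\cap\conv y\tag{M4}\\
\conv{x^+}&=\conv x^{\,+}\tag{M5}
\end{align}
\end{minipage}

\begin{minipage}{.65\textwidth}
\begin{align}
1\cap(x\cdot y)&=1\cap x\cap y\tag{U1}\\
1\cap\conv x&=1\cap x\tag{U2}\\
(1\cap x)\cdot y&=y\cdot(1\cap x)\tag{U3}\\
((1\cap x)\cdot y)\cap z&=(1\cap x)\cdot(y\cap z)\tag{U4}\\
((1\cap x)\cdot y)^+&=(1\cap x)\cdot y^+\tag{U5}
\end{align}
\end{minipage}
\caption{The axioms for intersection, mirror image and the unit}\label{tab:axioms}
\end{table}

We write $e\equiv f$ if $e=f$ follows in equational logic from $\Reg$ and Table~\ref{tab:axioms}, and $e\leqq f$ for $e+f\equiv f$. Each equation of the table is an axiom of~\cite{Br19}, except (U5), which is a special case of one. Brunet drew them in turn from~\cite{DP,BES,AMN}. They are all valid; for (U3)--(U5), note that $1\cap x$ can only denote $0$ or $1$.

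By (L1)--(L5), $\cap$ is the meet for $\leqq$, and it distributes over finite sums. All operations are monotone. For the iteration this comes from the regular identity $x^++(x+y)^+=(x+y)^+$.

\begin{theorem}[Main result]\label{thm:main}
Let $\Sigma$ have at least two letters. For all expressions $e$ and $f$ the following are equivalent:
\begin{enumerate}
\item[(i)] $e\equiv f$;
\item[(ii)] $e\simeq f$;
\item[(iii)] $\sem e=\sem f$ for every interpretation $\sigma$ over $\Sigma$.
\end{enumerate}
If they hold and $e,f$ are simple, then $e=f$ follows from $\Reg^-$ and \textup{(L1)--(L5)} alone.
\end{theorem}

\begin{remark}
Languages and binary relations satisfy the same equations between simple expressions~\cite{AMN}. The last statement therefore also axiomatises relations under $0$, union, intersection, composition and transitive closure.
\end{remark}

\subsection{Substitution in regular languages}

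Let $\Gamma$ be a finite alphabet, $L\subseteq\Gamma^+$ a regular language, and $a=(a_\gamma)_{\gamma\in\Gamma}$ a family of simple expressions. As $\epsilon\notin L$, some regular expression without $1$ denotes $L$. Replacing each letter $\gamma$ by $a_\gamma$ in it gives a simple expression $L[a]$. Modulo $\Reg^-$, the result does not depend on the regular expression chosen. Hence $\Reg^-$ proves
\begin{gather}
\emptyset[a]\equiv0,\quad (L\cup L')[a]\equiv L[a]+L'[a],\quad (LL')[a]\equiv L[a]\cdot L'[a],\quad L^+[a]\equiv L[a]^+,\label{eq:hom}\\
L[a]\leqq L'[a']\quad\text{if $L\subseteq L'$ and $a_\gamma\leqq a'_\gamma$ for all $\gamma$}.\label{eq:mono}
\end{gather}
Let $\pi:\Delta\to\Gamma$ be a map between finite alphabets and let $L\subseteq\Delta^+$ be regular. Renaming the letters in an expression for $L$ gives an expression for $\pi(L)$, so
\begin{equation}\label{eq:rename}
\pi(L)[a]\equiv L[(a_{\pi(\delta)})_{\delta\in\Delta}].
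\end{equation}

\section{Monomials and mirror image}\label{sec:monomials}

Let $Y:=X\cup\{\conv x\mid x\in X\}$. A \emph{clean} expression is one built from $Y$ with $0$, $+$, $\cdot$, $\cap$ and iteration. It can be read either as an expression over $X$ or as a simple expression with variables in $Y$. By substitution, a derivation for the second reading gives one for the first.

We define \emph{atoms} and \emph{monomials} by mutual induction. An atom is an element of $Y$ or a pair $\tuple{u,v}$ of monomials. A monomial is a non-empty finite sequence of atoms. The set $\Mon$ of monomials is thus the free semigroup on the atoms, and its subsets can be concatenated and iterated. Each clean expression $e$ has a set of monomials $|e|$:
\begin{align*}
|y|&:=\{y\}&|e+f|&:=|e|\cup|f|&|e\cdot f|&:=|e|\,|f|\\
|0|&:=\emptyset&|e\cap f|&:=\{\tuple{u,v}\mid u\in|e|,\ v\in|f|\}&|e^+|&:=|e|^+.
\end{align*}
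An \emph{expansion step} replaces one term $\tuple{v_1,v_2}$ of a sequence of atoms by the sequence $v_1$ or by the sequence $v_2$. No step takes place inside a pair. We write $u\expands v$, and say that $u$ \emph{expands} to $v$, if $v$ is reached from $u$ in zero or more steps. For $R\subseteq\Mon$ let $\down R:=\{u\mid\exists v\in R,\ u\expands v\}$. We attach a second set of monomials to each clean expression:
\begin{align*}
D(y)&:=\down\{y\}&D(e+f)&:=D(e)\cup D(f)&D(e\cdot f)&:=\down(D(e)D(f))\\
D(0)&:=\emptyset&D(e\cap f)&:=D(e)\cap D(f)&D(e^+)&:=\down(D(e)^+).
\end{align*}

\begin{proposition}\label{prop:sem}
Let $e$ and $f$ be clean. If $\sem e\subseteq\sem f$ for every proper interpretation $\sigma$ over a finite alphabet, then $|e|\subseteq D(f)$.
\end{proposition}

This is a variant of the known descriptions of validity by term graphs~\cite{AB,AMN,BP}, in the form that our derivations will need.

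The \emph{graph of a monomial} $u$ is a finite directed multigraph whose edges are labelled by atoms. Start from a path labelled $u$. For each edge labelled by a pair $\tuple{v_1,v_2}$, add two paths with the same endpoints as that edge, labelled $v_1$ and $v_2$, whose inner vertices are new. These are the \emph{branches} of the edge. The edge itself is kept, and the new edges are treated in the same way. Below, paths are non-empty, so the label of a path is a monomial.

\begin{lemma}\label{lem:graph}
The graph of $u$ is acyclic. Whenever it has a path from $p$ to $q$, it has one whose label $m(p,q)$ expands to the label of every path from $p$ to $q$. For the endpoints of the initial path one can take $m(p,q)=u$.
\end{lemma}
\begin{proof}
The claims hold for the initial path. We show that they survive the addition of one branch $B$ to an edge $\eta$ from $p_0$ to $q_0$.

A path between old vertices can only use $B$ by traversing all of it. Replacing each traversal by $\eta$ gives an old path, whose label expands to the label of the given one. So the old values $m(p,q)$ remain correct. Since every cycle would meet an old vertex, the graph also remains acyclic.

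Let $p$ be an inner vertex of $B$, and suppose that there is a path from $p$ to $q$. If $q$ comes after $p$ on $B$, then by acyclicity this path is unique. Otherwise, again by acyclicity, $q$ is an old vertex other than $q_0$. Every path from $p$ to $q$ then follows $B$ up to $q_0$, reading a fixed monomial $v$, and continues from $q_0$ to $q$. We take $m(p,q):=v\,m(q_0,q)$. The case where $q$ is an inner vertex is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sem}]
Let $u\in|e|$. Number the vertices of its graph $0,\dots,n$ so that every edge goes upwards. Let $w:=c_1c_2\cdots c_{2n}$ be a word with distinct letters, and put $w_{p,q}:=c_{2p+1}\cdots c_{2q}$ for $p<q$. This factor determines $p$ and $q$. Define a proper interpretation by
\[
\sigma(x):=\{w_{p,q}\mid\text{there is an edge }p\xrightarrow{x}q\}\cup\{\conv{w_{p,q}}\mid\text{there is an edge }p\xrightarrow{\conv x}q\}.
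\]
As in~\cite{Br19}, using two letters per position separates the two reading directions: no $\conv{w_{p,q}}$ is a factor of $w$. So for $y\in Y$, the factors of $w$ in $\sem y$ are exactly the $w_{p,q}$ such that an edge labelled $y$ goes from $p$ to $q$. We prove two facts by induction on a clean expression $g$.

\smallskip\noindent
(a) \emph{If a path from $p$ to $q$ has its label in $|g|$, then $w_{p,q}\in\sem g$.}

This is immediate for $0$, elements of $Y$ and sums. For products and iterations, cut the path into pieces. If $g=g_1\cap g_2$, the path is a single edge labelled $\tuple{v_1,v_2}$ with $v_i\in|g_i|$, and we apply the induction hypothesis to its two branches.

\smallskip\noindent
(b) \emph{Every factor of $w$ in $\sem g$ is some $w_{p,q}$ such that $m(p,q)$ is defined and lies in $D(g)$.}

For $g=y\in Y$ there is an edge labelled $y$ from $p$ to $q$, so $m(p,q)\expands y$. The cases of $0$ and sums are immediate. So is that of intersections, as the factor determines $p$ and $q$. If $g=g_1\cdot g_2$, the induction hypothesis writes the factor as $w_{p,r}w_{r',q}$ with $m(p,r)\in D(g_1)$ and $m(r',q)\in D(g_2)$. It is a factor of $w$, so $r=r'$. Then $m(p,r)m(r,q)$ labels a path from $p$ to $q$, so $m(p,q)$ expands to it and lies in $D(g)$. Iteration is handled in the same way, with any positive number of pieces.

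\smallskip
Let $p,q$ be the endpoints of the initial path. By (a), $w_{p,q}\in\sem e\subseteq\sem f$. By (b), $u=m(p,q)\in D(f)$.
\end{proof}

\section{Completeness without the unit}\label{sec:core}

In this section all expressions are simple expressions over $Y$, and all derivations use only $\Reg^-$ and (L1)--(L5). Our aim is the following statement.

\begin{proposition}\label{prop:syn}
If $|e|\subseteq D(f)$, then $e\leqq f$.
\end{proposition}

\begin{example}
To derive $(x\cap y)^+\leqq x+(xy)^++(xy)^+x$, substitute $x\cap y$ for $z$ in the regular identity $z^+=z+(zz)^++(zz)^+z$. Then enlarge each occurrence of $x\cap y$ to $x$ or to $y$, according to its position. The regular identity serves to separate the occurrences that call for different choices.
\end{example}

The proof has three steps. We first split expressions according to the values of their monomials in a finite algebra. We then handle the regular operations in the definition of $D(f)$, and finally the operator $\down$.

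\subsection{First step: homogeneous expressions}

Let $S$ be a finite semigroup with an additional, arbitrary, binary operation $\wedge$. A \emph{typing} is a map $h:\Mon\to S$ such that
\[h(uv)=h(u)h(v)\qquad\text{and}\qquad h(\tuple{u,v})=h(u)\wedge h(v).\]
It \emph{recognises} the sets $h^{-1}(P)$ with $P\subseteq S$. A set is \emph{recognisable} if some typing recognises it. A finite product of typings is a typing. So finitely many recognisable sets are always recognised by a common typing, and their intersection is recognisable.

An expression $e$ is \emph{homogeneous of type} $s$, with respect to $h$, if $\emptyset\neq|e|\subseteq h^{-1}(s)$. The \emph{depth} of $e$ is the nesting depth of its intersections. We write $e\cong f$ if both $e\equiv f$ and $|e|=|f|$. This relation is a congruence.

\begin{lemma}\label{lem:decomp}
Let $h$ be a typing and $e$ an expression of depth $d$.
\begin{enumerate}
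\item[(i)] There are a finite alphabet $\Gamma$, a regular language $L\subseteq\Gamma^+$ and a family $a$ such that $e\cong L[a]$, and each $a_\gamma$ is a variable or the intersection of two homogeneous expressions of depth less than $d$.
\item[(ii)] There are homogeneous $e_1,\dots,e_n$ of depth at most $d$, with $n\geq0$, such that $e\cong\sum_ie_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. The expression $e$ is built with $0$, $+$, $\cdot$ and iteration from variables and from intersections $b\cap c$, where $b$ and $c$ have depth less than $d$. By~(ii) we have decompositions $b\cong\sum_ib_i$ and $c\cong\sum_jc_j$. By distributivity, $b\cap c\cong\sum_{i,j}(b_i\cap c_j)$. Substituting these sums in $e$ gives~(i).

Each $a_\gamma$ is itself homogeneous. Let $\tau:\Gamma^+\to S$ be the morphism sending $\gamma$ to the type of $a_\gamma$. For $s\in\tau(L)$ the language $L_s:=L\cap\tau^{-1}(s)$ is regular and non-empty, so $L_s[a]$ is homogeneous of type $s$. Its depth is at most $d$, and $e\cong\sum_{s\in\tau(L)}L_s[a]$ by~\eqref{eq:hom}.
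\end{proof}

We call $L[a]$ as in~(i) an \emph{$h$-decomposition} of $e$. An \emph{instance} of a word $\gamma_1\cdots\gamma_n\in\Gamma^+$ is an element of $|a_{\gamma_1}|\cdots|a_{\gamma_n}|$. Each $|a_\gamma|$ is a non-empty set of atoms. Hence every word has an instance, and its instances have one atom for each letter. The instances of the words of $L$ make up $|e|$.

\subsection{Second step: regular operations}

\begin{lemma}\label{lem:regular}
Let $r(z_1,\dots,z_k)$ be a regular expression without $1$, let $R_1,\dots,R_k$ be recognisable, and let $R:=r(R_1,\dots,R_k)\subseteq\Mon$. Then $R$ is recognisable. If $|e|\subseteq R$, there are expressions $e_i$ with $|e_i|\subseteq R_i$ and $e\leqq r(e_1,\dots,e_k)$.
\end{lemma}
\begin{proof}
Choose a typing $h:\Mon\to S$ with $R_i=h^{-1}(P_i)$ for all $i$. Let $\lambda:\Mon\to S^+$ send a sequence of atoms to the sequence of their images under $h$. Let $K_i\subseteq S^+$ be the regular language of sequences whose product lies in $P_i$, so that $R_i=\lambda^{-1}(K_i)$. Put $K:=r(K_1,\dots,K_k)$. Inverse images under length-preserving morphisms of free semigroups commute with union, concatenation and iteration. Hence $R=\lambda^{-1}(K)$.

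Let $\mu$ be a morphism from $S^+$ to a finite semigroup that recognises $K$. The map $u\mapsto(h(u),\mu\lambda(u))$ is a typing, because $\lambda(\tuple{u,v})$ is the single letter $h(u)\wedge h(v)$. This typing recognises $R$.

Suppose that $|e|\subseteq R$, and let $L[a]$ be an $h$-decomposition of $e$. Let $\kappa:\Gamma^+\to S^+$ replace each letter $\gamma$ by the type of $a_\gamma$, and put $L_i:=\kappa^{-1}(K_i)$. If $u$ is an instance of $w$, then $\lambda(u)=\kappa(w)$. So $e_i:=L_i[a]$ satisfies $|e_i|\subseteq R_i$. Moreover every word of $L$ has an instance in $R$, so
\[L\subseteq\kappa^{-1}(K)=r(L_1,\dots,L_k).\]
By~\eqref{eq:hom} and~\eqref{eq:mono}, $e\leqq r(e_1,\dots,e_k)$.
\end{proof}

\subsection{Third step: expansions}

The next lemma takes the place of the induction rules. It performs unboundedly many expansion steps in a finite derivation.

\begin{lemma}\label{lem:expand}
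If $R$ is recognisable, so is $\down R$. If moreover $|e|\subseteq\down R$, there is an expression $e'$ with $e\leqq e'$ and $|e'|\subseteq R$.
\end{lemma}
\begin{proof}
Let $h:\Mon\to S$ recognise $R$, and put $E(u):=\{h(v)\mid u\expands v\}$. By the definition of expansion,
\[
E(y)=\{h(y)\},\qquad E(uv)=E(u)E(v),\qquad E(\tuple{u,v})=\{h(u)\wedge h(v)\}\cup E(u)\cup E(v).
\]
So $\hat h(u):=(h(u),E(u))$ defines a typing into $S\times\pset S$. For $P\subseteq S$, we have $u\in\down h^{-1}(P)$ exactly when $E(u)$ meets $P$. In particular $\hat h$ recognises $\down R$. It remains to prove the following claim, which we do for all $P\subseteq S$ at once, by induction on the depth of $e$.
\begin{quote}
If $E(u)$ meets $P$ for every $u\in|e|$, then $e\leqq e'$ for some $e'$ with $|e'|\subseteq h^{-1}(P)$.
\end{quote}

Let $L[a]$ be an $\hat h$-decomposition of $e$, and let $(s_\gamma,E_\gamma)$ be the type of $a_\gamma$. Put $\Delta:=\{(\gamma,s)\mid\gamma\in\Gamma,\ s\in E_\gamma\}$, and let $\pi:\Delta\to\Gamma$ be the projection. For each $(\gamma,s)\in\Delta$ we find an expression $a'_{\gamma,s}$ with
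\begin{equation}\label{eq:choice}
a_\gamma\leqq a'_{\gamma,s}\qquad\text{and}\qquad|a'_{\gamma,s}|\subseteq h^{-1}(s).
\end{equation}
If $s=s_\gamma$, take $a_\gamma$ itself. Otherwise $a_\gamma$ is not a variable. So $a_\gamma=b\cap c$, where $b$ and $c$ are homogeneous for $\hat h$ and have smaller depth than $e$. By the formula for $E(\tuple{u,v})$, the element $s$ belongs to the second component of the type of one of them, say $b$. By homogeneity, $s\in E(u)$ for \emph{every} $u\in|b|$. The induction hypothesis for $b$ and $\{s\}$ gives an expression above $b$, hence above $a_\gamma$, which satisfies~\eqref{eq:choice}.

Consider the regular language
\[L':=\{(\gamma_1,s_1)\cdots(\gamma_n,s_n)\in\Delta^+\mid s_1\cdots s_n\in P\},\]
and put $e':=L'[a']$. By~\eqref{eq:choice}, $|e'|\subseteq h^{-1}(P)$. Each word $\gamma_1\cdots\gamma_n$ of $L$ has an instance $u\in|e|$, and $E(u)=E_{\gamma_1}\cdots E_{\gamma_n}$ meets $P$. Thus $L\subseteq\pi(L')$. By~\eqref{eq:mono}, \eqref{eq:rename} and~\eqref{eq:choice},
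\[e\equiv L[a]\leqq\pi(L')[a]\equiv L'[(a_{\pi(\delta)})_{\delta\in\Delta}]\leqq L'[a']=e'.\qedhere\]
\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Proposition~\ref{prop:syn}]
We prove by induction on $f$ that $D(f)$ is recognisable, and that $e\leqq f$ for every $e$ with $|e|\subseteq D(f)$.
\begin{itemize}
\item Let $f=y\in Y$. The characteristic function of $\{y\}$ is a typing into $\{0,1\}$, with both operations constantly $0$. By Lemma~\ref{lem:expand}, $D(y)$ is recognisable and $e\leqq e'$ with $|e'|\subseteq\{y\}$. In a decomposition $L[a]$ of $e'$, every word of $L$ has $y$ as an instance. It is therefore a single letter $\gamma$ with $a_\gamma=y$. Hence $e'\leqq y$.
\item Let $f=f_1\cap f_2$. Then $D(f)$ is an intersection of recognisable sets. By induction $e\leqq f_1$ and $e\leqq f_2$, so $e\leqq f$.
\item Otherwise $f=r(f_1,\dots,f_k)$, where $r$ is $0$, $z_1+z_2$, $z_1\cdot z_2$ or $z_1^+$. The set $R:=r(D(f_1),\dots,D(f_k))$ is recognisable by Lemma~\ref{lem:regular}, and $D(f)$ is $R$ or $\down R$. In both cases Lemma~\ref{lem:expand} shows that $D(f)$ is recognisable and that $e\leqq e'$ with $|e'|\subseteq R$. Lemma~\ref{lem:regular} gives $e'\leqq r(e_1,\dots,e_k)$ with $|e_i|\subseteq D(f_i)$. By induction $e_i\leqq f_i$, and by monotonicity $e\leqq f$.\qedhere
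\end{itemize}
\end{proof}

\section{Interlude: tests}\label{sec:tests}

A \emph{model} is an algebra satisfying $\Reg$ and Table~\ref{tab:axioms}. In a model, the mirror image is an order automorphism and a monoid anti-automorphism, so it fixes $0$ and $1$.

Here a \emph{test} is any element $t\leq1$ of a model. As $t=1\cap t$, axioms (U3)--(U5) apply to it. In particular $t$ commutes with every element. By (U4), $t=(t\cdot1)\cap t=t\cdot(1\cap t)=tt$. By (M4) and (U2), $\conv t=t$.

Recall that a non-trivial algebra is \emph{subdirectly irreducible} if equality is not an intersection of strictly larger congruences. By Birkhoff's subdirect representation and completeness theorems, $e\equiv f$ as soon as $e=f$ holds in all subdirectly irreducible models. The next lemma shows that in these models tests behave as they do for languages.

\begin{lemma}\label{lem:tests}
The only tests of a subdirectly irreducible model are $0$ and $1$.
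\end{lemma}
\begin{proof}
Given a test $t$, define
\[x\sim_1y\iff tx=ty,\qquad\qquad x\sim_0y\iff\exists z,\ x+tz=y+tz.\]
The map $x\mapsto tx$ preserves sums, products, meets, mirror images and iterations, by the facts above and by (U4) and (U5). Its kernel $\sim_1$ is therefore a congruence.

The relation $\sim_0$ is an equivalence; for transitivity, add the two witnesses. Let $F$ be a basic unary operation, or a basic binary operation with one argument fixed. For all $x$ and $z$ there is $z'$ with $F(x+tz)=F(x)+tz'$. For sums, products, meets and mirror images this follows from distributivity and the facts above. For the iteration, the regular identity $(x+y)^+=x^++x^\star y(x+y)^\star$ gives
\[(x+tz)^+=x^++t\cdot x^\star z(x+tz)^\star.\]
So $x\sim_0y$ implies $F(x)+tz'=F(y)+tz''$ for some $z'$ and $z''$. Then $z'+z''$ witnesses $F(x)\sim_0F(y)$. Thus $\sim_0$ is a congruence as well.

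If $x\sim_1y$, and $x\sim_0y$ with witness $z$, then
\[x=x\cap(y+tz)=(x\cap y)+t(z\cap x)\leq y+tx=y+ty=y.\]
Symmetrically $y\leq x$. The two congruences thus intersect in equality, so one of them is equality. Since $t\sim_11$ and $t\sim_00$, we get $t=1$ or $t=0$.
\end{proof}

\section{Completeness of reversible Kleene lattices}\label{sec:main}

\subsection{Removing the unit}

Using (M1)--(M5), $\conv0\equiv0$ and $\conv1\equiv1$, we may assume that mirror images are applied to variables only. Let $A\subseteq X$, to be thought of as the set of variables that contain the empty word. Much as in the normal forms of~\cite{AMN,Br19}, we split an expression $e$ into a Boolean $o_A(e)\in\{0,1\}$ and a clean expression $e_A$. In the table, $o\,g$ stands for $g$ if $o=1$, and for $0$ otherwise.
\[
\begin{array}{c|c|c}
e&o_A(e)&e_A\\\hline
0&0&0\\
1&1&0\\
x\text{ or }\conv x&1\text{ if and only if }x\in A&e\\
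f+g&\max(o_A(f),o_A(g))&f_A+g_A\\
f\cdot g&\min(o_A(f),o_A(g))&f_A\cdot g_A+o_A(f)\,g_A+o_A(g)\,f_A\\
f\cap g&\min(o_A(f),o_A(g))&f_A\cap g_A\\
f^+&o_A(f)&(f_A)^+
\end{array}
\]
Let $\sigma$ be proper, and let $\sigma^A$ be obtained from it by adding $\epsilon$ to $\sigma(x)$ for each $x\in A$. Under $\sigma$, no clean expression contains $\epsilon$. A direct induction on $e$ then gives
\begin{equation}\label{eq:split}
\epsilon\in\sem[\sigma^A]e\iff o_A(e)=1,\qquad\qquad\sem[\sigma^A]e\setminus\{\epsilon\}=\sem{e_A}.
\end{equation}
The counterpart for models is as follows.

\begin{lemma}\label{lem:split}
Let $\nu$ be a valuation in a subdirectly irreducible model, and let $A:=\{x\mid1\leq\nu(x)\}$. Then $1\cap\nu(e)=o_A(e)$ and $\nu(e)=o_A(e)+\nu(e_A)$.
\end{lemma}
\begin{proof}
Both equalities are proved by induction on $e$, the constants being trivial. The first holds for $x$ by Lemma~\ref{lem:tests}, and for $\conv x$ by (U2). It passes to sums and meets by the lattice laws, and to products by (U1). It passes to iterations because
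\[1\cap z^+=1\cap(z+zz^+)=(1\cap z)+(1\cap z\cap z^+)=1\cap z.\]

For $x$ and $\conv x$ the second equality follows from the first. It passes to sums and products by the semiring laws, and to iterations by the regular identity $(1+z)^+=1+z^+$. For $e=f\cap g$, put $o:=o_A(f)$ and $o':=o_A(g)$. Then
\[\nu(e)=(o\cap o')+(o\cap\nu(g_A))+(\nu(f_A)\cap o')+\nu(f_A\cap g_A).\]
We have $o\cap\nu(g_A)\leq o\cap1\cap\nu(g)=o\cap o'$. So the second summand is absorbed by the first, and likewise the third.
\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The axioms are valid, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and let $\alpha,\beta$ be distinct letters of $\Sigma$. For a finite alphabet $\{c_1,\dots,c_n\}$, the morphism $c_i\mapsto\beta\alpha^i\beta$ is injective and commutes with the mirror image. Taking direct images under it is thus an embedding of reversible Kleene lattices. Hence $e=f$ holds over every finite alphabet.

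If $e$ and $f$ are simple, Propositions~\ref{prop:sem} and~\ref{prop:syn}, applied in both directions, derive $e=f$ from $\Reg^-$ and (L1)--(L5).

In general, let $A\subseteq X$. By~\eqref{eq:split} we have $o_A(e)=o_A(f)$, and $\sem{e_A}=\sem{f_A}$ for every proper $\sigma$ over a finite alphabet. The same two propositions give $e_A\equiv f_A$. Now let $\nu$ be a valuation in a subdirectly irreducible model, and choose $A$ as in Lemma~\ref{lem:split}. Then
\[\nu(e)=o_A(e)+\nu(e_A)=o_A(f)+\nu(f_A)=\nu(f).\]
By Birkhoff's theorems, $e\equiv f$.
\end{proof}

\begin{remark}
Any set of valid equations and implications that proves $\Reg$ becomes complete once Table~\ref{tab:axioms} is added. Besides Kozen's axioms, this applies to left-handed Kleene algebra~\cite{Krob,KS} and to Boffa's system~\cite{Boffa}. In particular one of the two induction rules of~\cite{Br19} can be dropped. The other is needed only to prove regular identities, in which expressions are afterwards substituted.
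\end{remark}

\section{Group identities}\label{sec:groups}

The \emph{Conway identities} are the axioms of idempotent semirings together with
\[x^+=xx^\star,\qquad(x+y)^\star=x^\star(yx^\star)^\star,\qquad(xy)^\star=1+x(yx)^\star y,\qquad1^\star=1.\]
In an algebra satisfying them, the star extends to square matrices by
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}^{\star}=\begin{pmatrix}E&EBD^\star\\FCA^\star&F\end{pmatrix},\qquad E=(A+BD^\star C)^\star,\quad F=(D+CA^\star B)^\star.
\]
The result does not depend on the choice of blocks, and $M^\star=I+MM^\star$; see~\cite{Conway,BE}. For a finite group $H$, let $M_H$ be the $H\times H$ matrix whose $(h,k)$ entry is the variable $x_{h^{-1}k}$. Conway's \emph{group identity} $\mathsf P(H)$ is
\[\sum_{h\in H}(M_H^\star)_{1,h}=\Bigl(\sum_{h\in H}x_h\Bigr)^\star.\]
A group \emph{divides} $H$ if it is a quotient of a subgroup of $H$. Krob's theorem~\cite{Krob} (see also~\cite{Esik}) reads as follows. If every finite simple group divides some member of a class $\mathcal G$ of finite groups, then the Conway identities and the $\mathsf P(H)$ with $H\in\mathcal G$ imply $\Reg$.

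\begin{theorem}\label{thm:groups}
Let $\mathcal G$ be a class of finite groups. The Conway identities, Table~\ref{tab:axioms} and the identities $\mathsf P(H)$ with $H\in\mathcal G$ imply all valid equations if and only if every finite simple group divides a member of $\mathcal G$. No finite set of valid equations implies all valid equations.
\end{theorem}
\begin{proof}
Sufficiency follows from Krob's theorem and Theorem~\ref{thm:main}. For necessity, let $G$ be a finite simple group that divides no member of $\mathcal G$. We take a counter-model of Conway's~\cite{Conway}, recall why it works, and adapt it to the larger signature.

\smallskip\noindent\emph{Conway's algebra.}
Let $T$ be the semiring $\pset G$ with a new greatest element $\infty$. A product with a factor $\infty$ equals $\infty$, unless the other factor is $\emptyset$, in which case it is $\emptyset$. Put $U^+:=\infty$ if $U=\infty$ or $U$ generates $G$, and $U^+:=\bigcup_{n>0}U^n$ otherwise. The map $\rho:T\to\pset G$ that sends $\infty$ to $G$ and fixes the other elements preserves the regular operations, and $\pset G$ satisfies $\Reg$. So a regular identity holds in $T$ provided that its two sides take the value $\infty$ together.

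This is clear for $x^+=xx^\star$ and $1^\star=1$. It is also clear for the other two star identities when an argument is $\emptyset$ or $\infty$. Let $U,V$ be non-empty subsets of $G$, and write $\tuple U$ for the subgroup generated by $U$. The identity for $(x+y)^\star$ holds at $U,V$ because $V\tuple U$ and $U\cup V$ generate the same subgroup. The identity for $(xy)^\star$ holds because $U\tuple{VU}V\subseteq\tuple{UV}$ and $V\tuple{UV}U\subseteq\tuple{VU}$, so that $UV$ generates $G$ exactly when $VU$ does.

Let $H\in\mathcal G$, and evaluate $\mathsf P(H)$ at $x_h=U_h$. If some $U_h$ is $\infty$, so are both sides. If the $U_h$ all lie in one proper subgroup, neither side is $\infty$. In the remaining case the right-hand side is $\infty$, and the subgroup $Q$ of $G\times H$ generated by the pairs $(g,h)$ with $g\in U_h$ projects onto $G$. Hence $N:=\{g\mid(g,1)\in Q\}$ is normal in $G$. If $N$ were trivial, $Q$ would embed in $H$, and $G$ would divide $H$. So $N=G$. Now $(M_H^\star)_{1,1}$ has the form $V^\star$ by the block formula. Its image under $\rho$ is the set of products along the paths from $1$ to $1$ in $M_H$, which is $N=G$. This forces $V^\star=\infty$, so $\mathsf P(H)$ holds in $T$.

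On the other hand $\mathsf P(G)$ fails at $x_g=\{g\}$. The right-hand side is $\infty$. The property that each entry $(g,k)$ is a subset of $\{g^{-1}k\}$ is preserved by sums and products of blocks, and by stars of diagonal entries. So it holds for $M_G^\star$, and the left-hand side is not $\infty$.

\smallskip\noindent\emph{Adding intersection and mirror image.}
The algebra $T$ is a distributive lattice. It has a mirror image, given by $\conv U:=U^{-1}$ and $\conv\infty:=\infty$. As it violates (U1), we adjoin a new unit. Let $K:=\{0,1\}\times T$, with componentwise lattice operations, unit $(1,\emptyset)$, and
\[(o,U)(o',V):=(oo',\ UV+oV+o'U),\qquad(o,U)^+:=(o,U^+),\qquad\conv{(o,U)}:=(o,\conv U).\]
Axioms (L1)--(L5) and (M1)--(M5) are inherited from $T$. Axioms (U1)--(U5) hold because $1\cap(o,U)=(o,\emptyset)$, which is the zero or the unit of $K$.

Let $G'$ be the monoid obtained by adjoining a new identity $\iota$ to $G$. The maps
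\[(o,U)\mapsto o\{1_G\}+U\in T,\qquad\qquad(o,U)\mapsto o\{\iota\}\cup\rho(U)\in\pset{G'}\]
preserve the regular operations. Together they are injective: the second determines $o$ and $\rho(U)$, and the first tells whether $U=\infty$. The first is also surjective. Since $\pset{G'}$ satisfies $\Reg$, the algebras $K$ and $T$ satisfy the same members of $\Reg$. Thus $K$ satisfies all the proposed axioms, but not the valid equation $\mathsf P(G)$.

\smallskip\noindent\emph{No finite basis.}
By sufficiency, a finite basis would follow from the Conway identities, Table~\ref{tab:axioms} and finitely many group identities. These would then be complete. But a cyclic group of large prime order divides none of the groups involved.
\end{proof}

\section{The ``one letter'' problem}\label{sec:unary}

Theorem~\ref{thm:main} leaves out the one-letter alphabet, where languages are sets of natural numbers and concatenation is addition. Write $e\lesssim_1f$ if $\sem e\subseteq\sem f$ for every interpretation over $\{\alpha\}$. One might expect the identities of commutative Kleene algebra, together with Table~\ref{tab:axioms}, to be complete here. In fact no effective system is.

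\begin{theorem}\label{thm:unary}
The equational theory of the reversible Kleene lattice of one-letter languages is $\Pi^0_1$-complete, and so is not recursively enumerable. More precisely, there is a fixed expression $e$, with one intersection and no mirror image, such that the set of regular expressions $f$ with $e\lesssim_1f$ is $\Pi^0_1$-complete.
\end{theorem}

Related undecidability results are known for signatures with residuals~\cite{Kuz} or complement~\cite{Nak}. Here all the operations are monotone. We first record how to simulate commuting letters with a single one.

\begin{lemma}\label{lem:weights}
For every $v\in\Nat^r$ there is an additive map $\omega:\Nat^r\to\Nat$ such that $\omega(v')=\omega(v)$ implies $v'=v$.
\end{lemma}
\begin{proof}
Let $\ell$ be the sum of the coordinates of $v$, and let $N:=\ell+2$. Give the unit vectors the weights $N^r+N^i$ for $0\leq i<r$. Then $\omega(v)<(\ell+1)N^r$. If $\omega(v')=\omega(v)$, the coordinates of $v'$ therefore sum to at most $\ell<N$. So they are the $r$ lowest digits of $\omega(v)$ in base $N$, as are those of $v$.
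\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unary}]
Whether $\alpha^n\in\sem g$ depends only on the words of length at most $n$ in the values of the variables of $g$. So counterexamples can be enumerated, and the theory is $\Pi^0_1$.

For hardness, fix a $\Sigma^0_1$-complete set $W\subseteq\Nat$. By Matiyasevich's theorem~\cite{Mat}, membership of $j$ in $W$ is equivalent to the solvability in $\Nat$ of a fixed polynomial equation with parameter $j$. Naming the intermediate results, we obtain a fixed number $k$ and systems $\Phi_j$ of linear equations in unknowns $(m_i,n_i,p_i)_{1\leq i\leq k}$, computable from $j$, such that
\[j\in W\iff\Phi_j\text{ has a solution in $\Nat$ with $p_i=m_in_i$ for all $i$}.\]
Let $V$ consist of a variable $a$ and of variables $b_i,x_i,y_i,z_i$ for $1\leq i\leq k$. Put
\[e:=\Bigl(a\cap\sum_ix_ib_i^\star\Bigr)^\star\cdot\Bigl(\sum_i(y_i+z_i)\Bigr)^\star.\]
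Let $B_j$ be the set of vectors $c\in\Nat^V$ that satisfy at least one of the following conditions:
\begin{enumerate}
\item[(1)] for some $i$, $c(x_i)=1$ and $c(b_i)\neq c(y_i)$;
\item[(2)] $c(a)=0$, and $c(b_i)\neq c(z_i)$ for some $i$;
\item[(3)] $c(a)=0$, and $(c(x_i),c(y_i),c(z_i))_i$ is not a solution of $\Phi_j$.
\end{enumerate}
This set is definable in Presburger arithmetic, so it is effectively semilinear~\cite{GS}. We can therefore compute a regular expression $f_j$ over $V$ whose Parikh image is $B_j$.

Given $\sigma$, call $c\in\Nat^V$ a \emph{reading} of a word $w$ if $w$ is a product in which $c(v)$ factors are taken from $\sigma(v)$, for each $v\in V$. By commutativity, $w\in\sem{f_j}$ exactly when $w$ has a reading in $B_j$. We claim that $e\lesssim_1f_j$ if and only if $j\notin W$.

\smallskip
Suppose that $j\notin W$, and let $w\in\sem e$. Then $w$ is a product of \emph{blocks} and, for each $i$, of some number $n_i$ of words of $\sigma(y_i)$ and some number $p_i$ of words of $\sigma(z_i)$. Each block lies both in $\sigma(a)$ and in some $\sigma(x_i)\sigma(b_i)^\ell$. For each block fix such an index $i$ and such a size $\ell$. Let $m_i$ be the number of blocks of index $i$.

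If some block of index $i$ has size $\ell\neq n_i$, read it as $x_ib_i^\ell$ and read every other block as $a$. This reading satisfies~(1). Otherwise read each block of index $i$ as $x_ib_i^{n_i}$. This reading has $c(a)=0$, and its values at $x_i,b_i,y_i,z_i$ are $m_i,m_in_i,n_i,p_i$. Since $j\notin W$, it satisfies (2) or~(3). In both cases $w\in\sem{f_j}$.

\smallskip
Suppose now that $j\in W$, and take a solution of $\Phi_j$ with $p_i=m_in_i$. Identify the variables other than $a$ with the unit vectors of $\Nat^{4k}$. Let $\omega$ be given by Lemma~\ref{lem:weights} for the vector
\[v_0:=\sum_i\bigl(m_i(x_i+n_ib_i)+n_iy_i+p_iz_i\bigr).\]
Put $\sigma(v):=\{\alpha^{\omega(v)}\}$ for $v\in V\setminus\{a\}$, and $\sigma(a):=\{\alpha^{\omega(x_i+n_ib_i)}\mid1\leq i\leq k\}$. Then $w:=\alpha^{\omega(v_0)}$ belongs to $\sem e$.

Let $c$ be any reading of $w$. Say that it uses the $i$th word of $\sigma(a)$ exactly $d_i$ times, where $\sum_id_i=c(a)$. The vector $\sum_{v\neq a}c(v)v+\sum_id_i(x_i+n_ib_i)$ has the same image under $\omega$ as $v_0$, so it equals $v_0$. Hence
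\[c(x_i)=m_i-d_i,\qquad c(b_i)=(m_i-d_i)n_i,\qquad c(y_i)=n_i,\qquad c(z_i)=p_i.\]
In particular $c(b_i)=c(x_i)c(y_i)$, so (1) fails. If $c(a)=0$, then all the $d_i$ vanish, so (2) and (3) fail as well. Thus $w\notin\sem{f_j}$.
\end{proof}

\begin{remark}
One intersection is the least possible. By Lemma~\ref{lem:weights}, regular expressions $r$ and $s$ satisfy $r\lesssim_1s$ exactly when the Parikh image of $r$ is contained in that of $s$, which is decidable~\cite{GS}.
\end{remark}

\end{document}
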